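\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hyp}[theorem]{Hypothesis}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathrel{\mathpalette\Ind{}}}

\newcommand{\K}{\mathcal{K}}
\newcommand{\lea}{\prec_{\K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}

\title[A short proof of superstability from categoricity]{A short proof of superstability from categoricity in abstract elementary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

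\begin{document}

\begin{abstract}
Generalizing a theorem of Shelah and Villaveces, Boney, Grossberg, VanDieren, and Vasey showed that in an abstract elementary class with enough amalgamation and a universal Ehrenfeucht-Mostowski model indexed by $\mu^+$, an invariant monotone independence relation with weak local character at one length has strong local character at every limit length. We give a short direct proof under the same hypotheses. One closure argument replaces the division into cases, Fodor's lemma, the elementary submodels of set theory, and club guessing.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General motivation and history}

In a superstable first-order theory, a type over the union of an increasing chain of models does not fork over some member of the chain. In an abstract elementary class (AEC), one asks for the same property with $\mu$-splitting in place of forking, for chains of models of size $\mu$ in which each model is universal over its predecessor. This is known as having \emph{no long splitting chains}. It is a starting point for the construction of good frames \cite{Vas16}, and it is one of the standard definitions of superstability for AECs \cite{GV17}. For background on AECs and Ehrenfeucht-Mostowski (EM) models, see \cite{Bal09}.

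\subsection{Deriving superstability from categoricity}

For classes with amalgamation and no maximal models, Shelah obtained no long splitting chains from categoricity in a cardinal of cofinality above $\mu$ \cite[Lemma 6.3]{She99}. Shelah and Villaveces removed the restriction on the cofinality, using instances of diamond in place of amalgamation \cite[Theorem 2.2.1]{SV99}. Boney and Grossberg adapted that argument to coheir \cite[Theorem 6.8]{BG17}. Boney, Grossberg, VanDieren, and Vasey then repaired two gaps in it and isolated a ZFC theorem about abstract independence relations \cite[Theorem 3]{BGVV17}. This last result is the one we reprove. We know of no earlier proof of it simpler than theirs.

\subsection{The earlier proofs}

Shelah and Villaveces turn a hypothetical counterexample into one of three special configurations. In the language of \cite{BGVV17}, these are a failure of continuity, a chain along which forking and nonforking alternate, and a failure of weak local character.

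The reduction takes up Lemmas 10 and 11 and Proposition 12 of \cite{BGVV17}, and it needs a separate argument for chains of singular length. Lemma 13 there rules out the first configuration by Fodor's lemma. It rules out the second by a chain of elementary submodels of some $H(\chi)$ and Shelah's club guessing theorem \cite[III.2]{She94}. A further case distinction is needed because that theorem does not apply to chains of length $\mu$.

\subsection{Statement and discussion of the main theorem}

The following is \cite[Theorem 3]{BGVV17}, with the hypotheses numbered as they are there. The terminology is recalled in Section \ref{proof-sec}.

\begin{theorem}[Main Theorem]\label{main}
Suppose that:
\begin{enumerate}
\item\label{h1} $\K$ is an AEC, with vocabulary $\tau$.
\item\label{h2} $\mu$ is a cardinal with $\LS(\K) \le \mu$.
\item\label{h3} Each member of $\K_\mu$ has a $\lea$-extension in $\K^\ast$, the class of amalgamation bases of $\K_\mu$.
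\item\label{h4} Each member of $\K^\ast$ has a universal extension in $\K^\ast$.
\item\label{h5} All limit models of size $\mu$ belong to $\K^\ast$.
\item\label{h6} $\ind$ is an independence relation on $\K^\ast$.
\item\label{h7} $\ind$ is invariant and monotone.
\item\label{h8} There is an infinite cardinal $\sigma < \mu^+$ at which $\ind$ has weak universal local character.
\item\label{h9} $\Phi$ is an EM blueprint for $\K$, $|\tau(\Phi)| \le \mu$, and all members of $\K$ of size $\mu$ or $\mu^+$ embed into $\EM_\tau(\mu^+, \Phi)$.
\end{enumerate}
Then for every limit ordinal $\alpha < \mu^+$, $\ind$ has strong universal local character at $\alpha$.
\end{theorem}

The link with categoricity is \cite[Corollary 5]{BGVV17}, which checks these hypotheses for splitting and for coheir in the categorical classes considered in \cite{SV99} and \cite{BG17}.

The idea of the proof is as follows. Place a chain $\seq{N_i : i < \mu^+}$ of universal extensions inside $\EM_\tau(\mu^+, \Phi)$, and lengthen the index order so that it has a countable set $J$ of spare indices above $\mu^+$. Weak local character gives each element $b$ of the larger EM model a base $N_{h(b)}$, over which $b$ is independent from every later $N_j$. Choose $\delta$ so that $N_\delta$ uses only indices below $\delta$, and $h(b) < \delta$ whenever $b$ uses only indices in $\delta \cup J$. A realization of a type over $N_\delta$ uses finitely many indices, and those that are not below $\delta$ can be moved into $J$ while fixing $N_\delta$. So every type over $N_\delta$ has a base below $\delta$. A back-and-forth carries this to any given chain.

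\subsection{What is borrowed and what is new}

Three ingredients come from \cite[Theorem 2.2.1]{SV99} and \cite[Lemma 13]{BGVV17}: the long chain inside an EM model, the transfer of types to it by uniqueness of limit models, and the observation that moving indices at or above $\delta$ preserves types over $N_\delta$. Finding a base from the finite support of an element goes back to \cite[Lemma 6.3]{She99}. Lemma \ref{bf-lem} below is the usual back-and-forth for limit models \cite[Section 1.3]{SV99}. Lemma \ref{base-lem} extracts a subchain in the manner of \cite[Lemma 11(1)]{BGVV17}. Both lemmas are proved here in full.

What is new is to apply weak local character along the \emph{long} chain, to every element of an EM model with spare indices, before choosing $\delta$. A chain of length $\mu^+$ always has room for $\sigma$ more steps. It therefore does not matter whether $\sigma$ or $\alpha$ is regular, or how they compare with each other or with $\mu$. Continuity and alternations never have to be defined, and the only combinatorial fact used is that $\mu^+$ is regular.

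\section{Proof of the main theorem}\label{proof-sec}

We begin with the terminology. Fix an AEC $\K$ and $\mu \ge \LS(\K)$, and let $\K^\ast$ be the class of amalgamation bases of $\K_\mu$. All embeddings are $\K$-embeddings. For $A \lea B$ in $\K_\mu$, we call $B$ \emph{universal over} $A$ if every $\lea$-extension of $A$ in $\K_\mu$ embeds into $B$ over $A$.

A \emph{universal chain} is a $\lea$-increasing continuous sequence of models $M_i \in \K^\ast$ in which each $M_{i+1}$ is universal over $M_i$. A \emph{limit model} of size $\mu$ is the union of a universal chain whose length is a limit ordinal below $\mu^+$.

\begin{defin}[{\cite[Definition 6]{BGVV17}}]\label{indep-def}
An \emph{independence relation on $\K^\ast$} is a relation $a \ind_A^C B$ that holds only when $A \lea B \lea C$ are in $\K^\ast$ and $a \in C$. In the clauses below, all models range over $\K^\ast$ and $\alpha$ is a limit ordinal.
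\begin{enumerate}
\item $\ind$ is \emph{invariant} if $a \ind_A^C B$ implies $f(a) \ind_{f[A]}^{C'} f[B]$ for every isomorphism $f : C \cong C'$.
\item $\ind$ is \emph{monotone} if $a \ind_A^C B$ implies both of the following:
\begin{itemize}
\item[(M1)] $a \ind_{A'}^{C'} B'$ whenever $A \lea A' \lea B' \lea B$ and $C \lea C'$;
\item[(M2)] $a \ind_{A}^{C'} B$ whenever $B \lea C' \lea C$ and $a \in C'$.
\end{itemize}
\item $\ind$ has \emph{weak universal local character at $\alpha$} if, given a universal chain $\seq{M_i : i \le \alpha}$, a model $M$ with $M_\alpha \lea M$, and $a \in M$, we have $a \ind_{M_i}^M M_{i+1}$ for some $i < \alpha$.
\item $\ind$ has \emph{strong universal local character at $\alpha$} if, given the same data, we have $a \ind_{M_i}^M M_\alpha$ for some $i < \alpha$.
\end{enumerate}
\end{defin}

In \cite{BGVV17} the last two clauses are phrased in terms of the Galois type $\gtp(a/M_\alpha; M)$. We have only written out that abbreviation.

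\begin{remark}\label{univ-rmk} \
\begin{enumerate}
\item\label{sub} In a universal chain, $M_j$ is universal over $M_i$ whenever $i < j$. Hence restricting to a strictly increasing continuous sequence of indices gives another universal chain.
\item\label{inv} If $B$ is universal over $A$ and $e : A \to C$ is an embedding with $C \in \K_\mu$, then there is an embedding $e' : C \to B$ with $e' \circ e = \id_A$. This is the definition of universality, once $C$ is renamed so that $e$ is an inclusion.
\end{enumerate}
\end{remark}

\begin{hyp}
From now on, (\ref{h1})--(\ref{h9}) of Theorem \ref{main} hold.
\end{hyp}

Two lemmas precede the proof, and neither involves EM models. The first lets us pass from one universal chain to another.

\begin{lemma}\label{bf-lem}
Let $\alpha < \mu^+$ be a limit ordinal, and let $\seq{M_i : i \le \alpha}$ and $\seq{M_i' : i \le \alpha}$ be universal chains with $M_0 \cong M_0'$. There is an isomorphism $f : M_\alpha \cong M_\alpha'$ such that $M_i' \lea f[M_{i+1}]$ for all $i < \alpha$.
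\end{lemma}

\begin{proof}
We build an increasing sequence of embeddings $f_i : M_i \to M_i'$ for $i \le \alpha$, starting with an isomorphism $f_0$ and taking unions at limits. Given $f_i$, two applications of Remark \ref{univ-rmk}(\ref{inv}) give embeddings $e : M_i' \to M_{i+1}$ and $f_{i+1} : M_{i+1} \to M_{i+1}'$ with
\[
e \circ f_i = \id_{M_i} \qquad \text{and} \qquad f_{i+1} \circ e = \id_{M_i'}.
\]
Then $f_{i+1} \rest M_i = f_{i+1} \circ e \circ f_i = f_i$, and $M_i' = f_{i+1}[e[M_i']] \lea f_{i+1}[M_{i+1}]$. In particular $f := f_\alpha$ is onto $M_\alpha'$, and it is as required.
\end{proof}

The second lemma gives each element a single base that works all along a chain of length $\mu^+$.

\begin{lemma}\label{base-lem}
Let $\Omega \in \K$, and let $\seq{N_i : i < \mu^+}$ be a universal chain with $N_i \lea \Omega$ for all $i$. For each $b \in \Omega$ there is $h(b) < \mu^+$ such that
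\[
b \ind_{N_{h(b)}}^{P} N_j
\]
whenever $h(b) < j < \mu^+$, $P \in \K^\ast$, $N_j \lea P \lea \Omega$, and $b \in P$.
\end{lemma}

\begin{proof}
Suppose that no ordinal below $\mu^+$ can serve as $h(b)$. Since $\sigma < \mu^+$ and $\mu^+$ is regular, we can recursively choose a strictly increasing continuous sequence $\seq{j_k : k \le \sigma}$ in $\mu^+$ and models $P_k \in \K^\ast$ containing $b$, such that for all $k < \sigma$,
\[
N_{j_{k+1}} \lea P_k \lea \Omega \qquad \text{and} \qquad b \ind_{N_{j_k}}^{P_k} N_{j_{k+1}} \text{ fails.}
\]
Take $Q \lea \Omega$ of size $\mu$ containing all the $P_k$, and extend $Q$ to some $P \in \K^\ast$ by hypothesis (\ref{h3}). (We do not need $P$ to lie in $\Omega$.) By coherence, $N_{j_\sigma}$ and all the $P_k$ are $\lea$-substructures of $Q$, hence of $P$. Weak universal local character, applied to $\seq{N_{j_k} : k \le \sigma}$, gives $k < \sigma$ with $b \ind_{N_{j_k}}^{P} N_{j_{k+1}}$. By (M2) this also holds with $P_k$ in place of $P$, a contradiction.
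\end{proof}

We now set up notation for EM models. Let $\Omega := \EM_\tau(\mu^+ \cdot \omega, \Phi)$, where the ordinal $\mu^+ \cdot \omega$ consists of $\omega$ consecutive copies of $\mu^+$. For nonempty $X \subseteq \mu^+ \cdot \omega$, write $E(X)$ for $\EM_\tau(X, \Phi) \lea \Omega$. Its elements are the values $\rho(x_1, \dots, x_m)$ of $\tau(\Phi)$-terms at finitely many indices from $X$, so $\|E(X)\| \le |X| + \mu$. An order embedding $\pi : X \to \mu^+ \cdot \omega$ induces an embedding
\[
\hat\pi : E(X) \to \Omega, \qquad \rho(x_1, \dots, x_m) \mapsto \rho(\pi(x_1), \dots, \pi(x_m)).
\]
These basic properties are all that we use about blueprints. The spare indices are
\[
J := \{\mu^+ \cdot k : 0 < k < \omega\}.
\]

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha < \mu^+$ be a limit ordinal, let $\seq{M_i : i \le \alpha}$ be a universal chain, and let $a \in M$, where $M_\alpha \lea M \in \K^\ast$.

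\medskip
\noindent\textbf{Step 1: A long chain.} Starting from $M_0$, build a universal chain of length $\mu^+$, using hypothesis (\ref{h4}) at successors and (\ref{h5}) at limits. By (\ref{h9}), its union embeds into $E(\mu^+)$. The image is a universal chain $\seq{N_i : i < \mu^+}$ with $N_0 \cong M_0$ and $N_i \lea E(\mu^+) \lea \Omega$ for all $i$. Let $h : \Omega \to \mu^+$ be given by Lemma \ref{base-lem}.

\medskip
\noindent\textbf{Step 2: Closing off.} Choose a strictly increasing continuous sequence $\seq{\delta_i : i \le \alpha}$ in $\mu^+$, with $\delta_0 = 0$, such that for all $i < \alpha$,
\[
N_{\delta_i} \subseteq E(\delta_{i+1}) \qquad \text{and} \qquad h[E(\delta_i \cup J)] \subseteq \delta_{i+1}.
\]
This is possible because $N_{\delta_i}$ and $E(\delta_i \cup J)$ have size at most $\mu$ and $\mu^+$ is regular. Put $\delta := \delta_\alpha$. Since $\alpha$ is a limit and each term uses finitely many indices,
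\begin{equation}\label{closed}\tag{$\ast$}
N_\delta \subseteq E(\delta) \qquad \text{and} \qquad h[E(\delta \cup J)] \subseteq \delta.
\end{equation}
Lemma \ref{bf-lem}, applied with $M_i' := N_{\delta_i}$, gives $f : M_\alpha \cong N_\delta$ with $N_{\delta_i} \lea f[M_{i+1}]$ for all $i < \alpha$. As $N_{\delta+1}$ is universal over $N_\delta$, we may extend $f$ to an embedding of $M$ into $N_{\delta+1} \lea E(\mu^+)$, which we also call $f$.

\medskip
\noindent\textbf{Step 3: Moving the indices.} Choose $n \ge 0$ and $\delta \le \beta_1 < \dots < \beta_n < \mu^+$ with $f(a) \in E(\delta \cup \{\beta_1, \dots, \beta_n\})$. Set $\beta_0 := 0$ and $\beta_{n+1} := \mu^+$. Define an order embedding $\pi : \mu^+ \to \mu^+ \cdot \omega$ by moving each interval $[\beta_k, \beta_{k+1})$ to the start of the $k$th copy of $\mu^+$:
\[
\pi(\beta_k + \xi) := \mu^+ \cdot k + \xi \qquad (k \le n,\ \beta_k + \xi < \beta_{k+1}).
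\]
Then $\pi$ fixes every ordinal below $\delta$ and sends $\beta_1, \dots, \beta_n$ into $J$. Let $g := \hat\pi \circ f : M \to \Omega$ and $b := g(a)$, so that $b \in E(\delta \cup J)$.

By the first half of (\ref{closed}), $\hat\pi$ fixes $N_\delta$ pointwise, so $g$ agrees with $f$ on $M_\alpha$. By the second half, $h(b) < \delta_i$ for some $i < \alpha$. Therefore
\[
N_{h(b)} \lea N_{\delta_i} \lea g[M_{i+1}] \lea g[M_\alpha] = N_\delta \lea g[M] \lea \Omega.
\]
The model $g[M]$ contains $b$, and it belongs to $\K^\ast$ because it is isomorphic to $M$. So the choice of $h$ gives $b \ind_{N_{h(b)}}^{g[M]} N_\delta$. By (M1),
\[
g(a) \ind_{g[M_{i+1}]}^{g[M]} g[M_\alpha].
\]
Invariance under $g^{-1} : g[M] \cong M$ now yields $a \ind_{M_{i+1}}^{M} M_\alpha$. Since $i + 1 < \alpha$, this proves strong universal local character at $\alpha$.
\end{proof}

\end{document}
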